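\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}
\newcommand{\der}{{\rm d}}
\newcommand{\Cop}{{\sf C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\tr}{{\rm tr}}
\begin{document}
\title{Conformal Einstein equations without the Yang--Mills condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\geq4$ and every signature, a metric with generic Weyl tensor is locally conformally Einstein if and only if one polynomial, of degree $\lfloor n/2\rfloor+1$, in the curvature of its Cartan connection vanishes. For smooth Riemannian metrics the genericity is needed at a single point only, provided that $n=4$ or that the Weyl tensor has no kernel.
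\end{abstract}

Kozameh, Newman and Nurowski \cite{KNN} characterised four-dimensional conformally Einstein metrics by two conditions on the curvature $R$ of the Cartan normal conformal connection. One is the Yang--Mills equation, which is of fourth order in the metric. The other is algebraic in $R$, and so of third order. The later general criteria, in four and more dimensions, all keep a fourth order condition. In this letter we remove it. For an open dense set of Weyl tensors, one polynomial equation in $R$ is necessary and sufficient (Theorem 2). Neither its order nor, for $n\geq5$, its degree can be lowered (Proposition 1). Our main result is that in Riemannian signature the Weyl tensor need lie in this set at only one point (Theorems 4 and 5). The metrics are merely smooth, and this step rests on a unique continuation theorem for polynomial identities (Proposition 2).

Let $g$ be a smooth metric on a manifold $M$ of dimension $n\geq4$. The signature is arbitrary unless we say otherwise. With $[\nabla_a,\nabla_b]v^c=\Omega_{ab}{}^c{}_dv^d$, the Weyl, Schouten, Cotton and Bach tensors are given by
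$$\Omega_{abcd}=C_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc},$$
$$A_{cab}=\nabla_aP_{bc}-\nabla_bP_{ac},\qquad B_{ab}=\nabla^cA_{acb}+P^{cd}C_{dacb}.$$
We have $(n-3)A_{cab}=\nabla^dC_{dcab}$. We write $\Cop$ for the Weyl tensor acting on 2-forms. If $n=4$, its self-dual and anti-self-dual parts are $\Cop^\pm$, complexified when necessary. As in \cite{GN}, $C$ is {\it weakly generic} if $C_{abcd}v^d=0$ implies $v=0$.

If $\sigma^{-2}g$ is Einstein, then $K=\der\log\sigma$ satisfies \cite{GN}
\begin{equation}
A_{cab}+C_{abcd}K^d=0\label{C}
\end{equation}
and
\begin{equation}
B_{ab}=(4-n)K^cK^dC_{dabc}.\label{B}
\end{equation}
A manifold with a smooth 1-form $K$ satisfying (\ref{C}) is a {\it conformal C-space}. For $n=4$ put $|C|^2=C_{abcd}C^{abcd}$ and
$$N_{cab}=A_{efg}C^{defg}C_{dcab}-\tfrac14|C|^2A_{cab}.$$
Since $C_{aefg}C^{befg}=\frac14|C|^2\delta_a^b$, at points with $|C|^2\neq0$ the equation $N=0$ says that (\ref{C}) is solvable. The theorem of \cite{KNN}, which builds on \cite{KNT}, reads as follows.

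\begin{theorem}
Let $n=4$ and $|C|^2\neq0$ on $M$. Then $g$ is locally conformally Einstein if and only if {\rm (i)} $D*R=0$ and {\rm (ii)} the symmetric part of the contracted cube $\hat R^3$ of $R$ vanishes. Here {\rm (i)} is equivalent to $B=0$ and {\rm (ii)} to $N=0$.
\end{theorem}

{\bf Remarks}
\begin{itemize}
\item Listing \cite{L} extended the criterion to all $n$ for invertible $\Cop$; see also \cite{Ed}. Gover and Nurowski \cite{GN} extended it to weakly generic $C$. Their tensorial invariants use determinants of degree $2n$ or $\binom n2$ in $C$, and their test in terms of the Cartan connection uses $R$ and its first derivative. These criteria, like the recent one in \cite{GHV}, are of fourth order.
\item Baston and Mason \cite{BM} replaced (ii) by the quadratic condition $[R^+,R^-]=0$, again together with (i).
\item For half conformally flat metrics (i) holds identically. Moy \cite{Moy} showed that (\ref{C}) then suffices if the remaining half of $\Cop$ is invertible. Gover and Nagy \cite{GNa} proved that a compact Riemannian conformal C-space of dimension four has $\der K=0$, and that it is locally conformally Einstein if also $B=0$.
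\item Codazzi tensors are known to restrict the curvature algebraically \cite{Bo,DS}, and we use this idea. In Riemannian dimension four, Derdzi\'nski showed that if $A=0$ then $\Cop^+$ and $\Cop^-$ have equal spectra wherever the metric is not Einstein \cite[Ch.~16]{Be}. Bourguignon \cite{Bo} proved that closed four-manifolds with harmonic curvature and nonzero signature are Einstein. Harmonic curvature forces analyticity, which is not available for conformal C-spaces.
\end{itemize}

We work with the Cartan connection in its standard representation, the tractor bundle $\cal T$ \cite{BEG}. A section is a triple $(\sigma,\mu_b,\rho)$. The invariant metric is $h=2\sigma\rho+\mu^b\mu_b$, and the connection and its curvature are
$$\nabla_a(\sigma,\mu_b,\rho)=(\nabla_a\sigma-\mu_a,\ \nabla_a\mu_b+g_{ab}\rho+P_{ab}\sigma,\ \nabla_a\rho-P_{ab}\mu^b),$$
$$R_{ab}(\sigma,\mu_c,\rho)=(0,\ C_{abcd}\mu^d+A_{cab}\sigma,\ -A_{cab}\mu^c).$$
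These structures, and the line spanned by $X=(0,0,1)$, are conformally invariant. For a nonzero parallel section, $\sigma\neq0$ on a dense open set, and there $\sigma^{-2}g$ is Einstein. All Einstein metrics in the conformal class arise in this way. We call $g$ {\it locally almost Einstein} if such a section exists near each point. Its component $\sigma$ has no zeros where $C$ is weakly generic \cite[Theorem 3.4]{Go}.

For a 1-form $K$ put $Y=(1,K_b,-\frac12K^cK_c)$ and
\begin{equation}
H_{ab}=P_{ab}+\nabla_aK_b+K_aK_b-\tfrac12K^cK_c\,g_{ab}=\lambda g_{ab}+S_{ab}+F_{ab},\label{H}
\end{equation}
where $S$ is symmetric and trace-free and $F_{ab}=\nabla_{[a}K_{b]}$. Equation (\ref{C}) says that $R_{ab}Y=0$. Both (\ref{C}) and $H$ are unchanged under $g\to{\rm e}^{2\phi}g$, $K\to K+\der\phi$. If $K=\der\log\sigma$, then $H$ is the Schouten tensor of $\sigma^{-2}g$. Hence $S=F=0$ implies that $g$ is locally conformally Einstein.

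We will need the torsion-free Weyl connection
$$\nabla'_av_b=\nabla_av_b+K_av_b+K_bv_a-g_{ab}K^cv_c,\qquad \nabla'_ag_{bc}=2K_ag_{bc},$$
and the operator $(\hat S\omega)_{ab}=S_a{}^d\omega_{db}+S_b{}^d\omega_{ad}$ on 2-forms. The operator $\hat F$ is defined in the same way.

\begin{lemma}
If $K$ satisfies (\ref{C}), then $\nabla'_aH_{bc}=\nabla'_bH_{ac}$ and $\Cop F=0$. If in addition $F=0$ or $n=4$, then $[\Cop,\hat S]=0$.
\end{lemma}

\begin{proof}
For a 1-form $v$ put $j(v)=(0,v_b,-K^cv_c)$. Then $\nabla_aY=-K_aY+j(H_{a\,\cdot})$. Modulo $X$ and $Y$, $\nabla_aj(v)$ is $j$ applied to $\nabla_av_b+v_aK_b-g_{ab}K^cv_c$. So the $j$-component of $[\nabla_a,\nabla_b]Y=0$ is the first claim.

Differentiating $R_{ab}Y=0$ and using the Bianchi identity gives $R_{[ab}\nabla_{e]}Y=0$. The middle component of this is the identity, also found in \cite{GN},
\begin{equation}
C_{abcd}H_e{}^d+C_{becd}H_a{}^d+C_{eacd}H_b{}^d=0.\label{cyc}
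\end{equation}
Contracting $e$ with $c$ gives $\Cop F=0$. Now subtract from (\ref{cyc}) the same equation with $c$ and $e$ exchanged, and use $C_{[abc]d}=0$. The result is
$$C_{abcd}H_e{}^d+C_{abde}H_c{}^d=H_a{}^dC_{dbce}+H_b{}^dC_{adce},$$
that is, $[\Cop,\hat S]=\Cop\hat F+\hat F\Cop$. For $n=4$ the left side exchanges $\Lambda^+$ and $\Lambda^-$ and the right side preserves them, so both vanish.
\end{proof}

Next we express (\ref{C}) as a polynomial equation in $R$. For a bivector $\xi$ put $C_\xi=\xi^{ab}C_{abcd}$ and $A_\xi=\xi^{ab}A_{cab}$. The skew form $h(\,\cdot\,,\xi^{ab}R_{ab}\,\cdot\,)$ descends to ${\cal T}/\mathbb{R}X$, which has rank $n+1$. There it equals
$$R_\xi=C_\xi+A_\xi\wedge\varepsilon,\qquad\mbox{where }\varepsilon(\sigma,\mu,\rho)=\sigma.$$
Let $m=\lfloor n/2\rfloor$. We define a form of top degree on ${\cal T}/\mathbb{R}X$ by
\begin{equation}
\cN=\begin{cases}R_\xi^{\,m+1}&\mbox{if }n=2m+1,\\ R_\xi^{\,m}\wedge\iota_vR_\eta&\mbox{if }n=2m,\end{cases}\label{N}
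\end{equation}
where the powers are exterior powers. We write $\cN=0$ if this form vanishes for all bivectors $\xi,\eta$ and all tractors $v$. This is a conformally invariant equation of degree $m+1$ in $R$. For $n=4$ and $n=5$ it is cubic.

\begin{lemma}
If (\ref{C}) is solvable at a point, then $\cN=0$ there. Conversely, let $\cN=0$ at a point where $\Cop$ is invertible, or where $n=4$ and $\Cop\circ\Cop\neq0$. Then $C$ is weakly generic there and (\ref{C}) has exactly one solution.
\end{lemma}

\begin{proof}
If (\ref{C}) holds, then $\iota_Y$ annihilates the top degree form $\cN$, so $\cN=0$.

For the converse, first let $n=2m$. Some $C_\xi$ is nondegenerate. This is clear if $\Cop$ is invertible. For $n=4$ it holds because $C_\xi\wedge C_\xi$ is a nonzero multiple of $\langle\xi,*\Cop\Cop\xi\rangle$ times the volume form. In particular $C$ is weakly generic. The kernel of this $R_\xi$ is a line, spanned by some $Y$ with $\varepsilon(Y)=1$, and $R_\xi^m=\iota_Y{\rm vol}$ for a volume form on ${\cal T}/\mathbb{R}X$. Hence $\cN=\pm R_\eta(v,Y)\,{\rm vol}$, and $\cN=0$ gives (\ref{C}).

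Now let $n=2m+1$. As $\Cop$ is invertible, $C$ is weakly generic and $A_\xi=\alpha(C_\xi)$ for a linear map $\alpha:\Lambda^2\to\Lambda^1$. The equation $\cN=0$ becomes $\omega^m\wedge\alpha(\omega)=0$ for all 2-forms $\omega$. In any coframe take
$$\omega=\theta^1\wedge\theta^2+t(\theta^3\wedge\theta^4+\dots+\theta^{2m-1}\wedge\theta^{2m}),\qquad t\neq0.$$
Then $\alpha(\omega)$ lies in the span of $\theta^1,\dots,\theta^{2m}$, and so does its limit $\alpha(\theta^1\wedge\theta^2)$ as $t\to0$. This span is an arbitrary hyperplane containing $\theta^1$ and $\theta^2$. Therefore $\alpha(\beta\wedge\gamma)$ always lies in the span of $\beta$ and $\gamma$. Write $\alpha(\theta^i\wedge\theta^j)=k_{ij}\theta^j-k_{ji}\theta^i$. Evaluating on $\theta^i\wedge(\theta^j+\theta^l)$ shows that $k_{ij}=K^i$ does not depend on $j$. So $\alpha(\omega)=\iota_K\omega$, which is (\ref{C}).
\end{proof}

We call $C$ {\it strongly generic} if $\Cop$ is invertible and commutes with no $\hat S$, for $S\neq0$ symmetric and trace-free. For $n=4$ this means that $\Cop^+$ and $\Cop^-$ are invertible and have no common eigenvalue.

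\begin{lemma}
In every dimension $n\geq4$ and every signature, the strongly generic Weyl tensors form a nonempty Zariski open set.
\end{lemma}

\begin{proof}
Both requirements are maximal rank conditions, and they survive complexification. So one example in Euclidean signature is enough.

Let $\Cop_0$ have the eigenforms $e_i\wedge e_j$, with eigenvalues $w_{ij}$ satisfying $\sum_{j\neq i}w_{ij}=0$. One choice is $w_{12}=1$, $w_{1j}=w_{2j}=-\frac1{n-2}$ and $w_{jk}=\frac2{(n-2)(n-3)}$, for $j,k\geq3$. Its permutations show that a general choice has $w_{ij}\neq0$ and $w_{ik}\neq w_{jk}$ for all distinct $i,j,k$. Fix such a choice. The entry of $[\Cop_0,\hat S]$ between $e_i\wedge e_k$ and $e_j\wedge e_k$ is $\pm(w_{ik}-w_{jk})S_{ij}$, so $[\Cop_0,\hat S]=0$ forces $S$ to be diagonal.

Let $C_1$ have components $(C_1)_{ijkl}=(C_1)_{iklj}=1$ and $(C_1)_{iljk}=-2$ for $i<j<k<l$, and none with a repeated index. For small $t$ the operator $\Cop_0+t\Cop_1$ is invertible. Suppose that it commutes with $\hat S_t$, where $|S_t|=1$, for a sequence of nonzero $t\to0$. A limit $S$ of the $S_t$ is diagonal, with entries $s_i$. The entries of $[\Cop_0,\hat S_t]$ with four distinct indices vanish identically. So the same entries of $[\Cop_1,\hat S_t]$ vanish, and in the limit $s_i+s_j=s_k+s_l$ for all distinct $i,j,k,l$. As $S$ is trace-free, $S=0$, a contradiction.
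\end{proof}

Suppose that $C$ is strongly generic on $M$ and that $\cN=0$. Lemma 2 gives a solution $K$ of (\ref{C}). It is smooth, since it solves a linear system with injective matrix. Lemma 1 now gives first $F=0$ and then $S=0$. The converse follows from (\ref{C}) and Lemma 2. We have proved the following.

\begin{theorem}
Let $n\geq4$, let the signature be arbitrary, and let $C$ be strongly generic on $M$. Then $g$ is locally conformally Einstein if and only if $\cN=0$.
\end{theorem}

To see that this is optimal we use Gasqui's theorem \cite{Ga}, by which every algebraic Weyl tensor occurs at a point of an Einstein metric. A conformal rescaling changes $P$ at that point arbitrarily. So every 2-jet of a metric is the 2-jet of a conformally Einstein one, and no criterion of order less than three exists. For the degree we have the next result.

\begin{proposition}
Let $n\geq5$. A polynomial of degree at most $\lfloor n/2\rfloor$ in the frame components of $C$ and $A$, which vanishes for all conformally Einstein metrics of a given signature, is zero.
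\end{proposition}

\begin{proof}
By Gasqui's theorem and (\ref{C}), the polynomial $f$ vanishes on all pairs $(C,A)$ with $A_{cab}=K^dC_{dcab}$. This remains true for complex $C$ and $K$. Scaling $C$ and $K$ separately, we may assume that $f$ is homogeneous of degree $j$ in $A$ and $k-j$ in $C$, with $2k\leq n$. Let $\tilde f$ be its polarisation.

There exist totally null 2-planes $\Pi_1,\dots,\Pi_k\subset\mathbb{C}^n$ whose sum is direct. Indeed, let $V\neq0$ have codimension at least two, and choose a null vector $u\notin V\cup V^\perp$. Then $u^\perp\not\subset V+\mathbb{C}u$. As $u^\perp$ is spanned by null vectors, one of them spans with $u$ a totally null plane that meets $V$ trivially.

Let $\omega_i$ span $\Lambda^2\Pi_i$, and let $x_i\in\Pi_i$. Since the sum is direct, there is a $K$ with $\iota_K\omega_i=x_i$ for $i\leq j$ and $\iota_K\omega_i=0$ for $i>j$. Take $C=\sum t_i\,\omega_i\otimes\omega_i$, so that $A=\sum_{i\leq j}t_i\,x_i\otimes\omega_i$. The coefficient of $t_1\cdots t_k$ in $f=0$ gives
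$$\tilde f(x_1\otimes\omega_1,\dots,x_j\otimes\omega_j,\ \omega_{j+1}\otimes\omega_{j+1},\dots,\omega_k\otimes\omega_k)=0.$$
For $n\geq5$ the totally null 2-planes form a connected complex manifold, so this identity extends to all $k$-tuples of them. Also, the spaces of Cotton and Weyl tensors are irreducible under ${\bf SO}(n,\mathbb{C})$, so they are spanned by the tensors $x\otimes\omega$ and $\omega\otimes\omega$. Hence $f=0$.
\end{proof}

In four dimensions the hypothesis of Theorem 2 can be weakened. The operators $\Cop^\pm$ are trace-free, so their spectra, counted with multiplicity, differ exactly when
\begin{equation}
\tr(*\Cop\Cop)\neq0\qquad\mbox{or}\qquad\tr(*\Cop\Cop\Cop)\neq0.\label{pont}
\end{equation}
The first inequality says that the Pontryagin form $\tr(R\wedge R)$ is nonzero. For a space-time, (\ref{pont}) says that the Weyl invariants $I$ and $J$ are not both real.

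\begin{theorem}
Let $g$ be a Riemannian or Lorentzian metric in dimension four that satisfies (\ref{pont}) on $M$. Then $g$ is locally conformally Einstein if and only if $\cN=0$.
\end{theorem}

In the Riemannian case this is essentially a combination of the results of Gover--Nagy and Derdzi\'nski quoted above. We give one proof for both signatures. Its first step adapts an observation of Brans \cite{Br} on vacuum metrics.

\begin{proof}
Let $\cN=0$. By (\ref{pont}) we have $\Cop\circ\Cop\neq0$, so Lemma 2 gives a smooth $K$. It suffices to show that $S=F=0$ on a dense set. In spinors \cite{PR}, (\ref{C}) reads
\begin{equation}
\nabla^{DD'}\Psi_{ABCD}=K^{DD'}\Psi_{ABCD},\qquad\nabla^{DD'}\tilde\Psi_{A'B'C'D'}=K^{DD'}\tilde\Psi_{A'B'C'D'}.\label{spin}
\end{equation}
Call a spinor field $o_A$ shear-free if $o^Ao^B\nabla_{AA'}o_B=0$. The standard integrability condition for this is $\Psi_{ABCD}o^Ao^Bo^Co^D=0$.

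(a) Zero cannot be a simple eigenvalue of $\Psi$ on an open set. If it were, its eigenspinor would be non-null, and so equal to $o_{(A}\iota_{B)}$ for a local dyad. Then
$$\Psi_{ABCD}=\Psi_0\,\iota_A\iota_B\iota_C\iota_D+\Psi_4\,o_Ao_Bo_Co_D,\qquad\Psi_0\Psi_4\neq0.$$
Contracting (\ref{spin}) with $o^A\iota^B\iota^C$ shows that $o_A$ is shear-free. So $\Psi_0=0$, a contradiction. The same holds for $\tilde\Psi$. Thus, near each point of a dense open set, each of $\Cop^\pm$ is either invertible throughout or nilpotent throughout. By (\ref{pont}) they are not both nilpotent.

(b) Let both be invertible. Then $F=0$, and after a local rescaling $K=0$, $A=0$ and $H=P$. Suppose that $S\neq0$ on an open set. The map $\hat S:\Lambda^-\to\Lambda^+$ intertwines $\Cop^-$ and $\Cop^+$. If its rank were at least two, they would share two eigenvalues, hence all three. So $S_{ab}=\alpha_{AB}\beta_{A'B'}$, where $\alpha$ and $\beta$ are eigenspinors with a common eigenvalue $\mu$.

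Since the spectra differ, $\mu$ is simple for at least one of $\Cop^\pm$, so one of $\alpha,\beta$ is non-null. In both signatures the reality of $S$ makes the other non-null too. Write $\alpha_{AB}=o_{(A}\iota_{B)}$. The equation $A=0$ gives $\nabla^{A'}{}_{(A}S_{BC)A'B'}=0$. Contracting with $o^Ao^Bo^C$ gives $\beta_{A'B'}\,o^Ao^B\nabla^{A'}{}_Ao_B=0$. So $o_A$ is shear-free, and likewise $\iota_A$. Thus $\Psi_0=\Psi_4=0$. Also $\Psi_1=\Psi_3=0$, because $\alpha$ is an eigenspinor. Hence $\Cop^+$ has the spectrum $(\mu,-\frac\mu2,-\frac\mu2)$. The same argument applies to $\Cop^-$, which contradicts (\ref{pont}).

(c) Let $\Cop^+$ be invertible and $\Cop^-$ nilpotent, or the reverse. The signature is then Riemannian, since otherwise $\Cop^\pm$ are complex conjugate. So $\Cop^-=0$. By Lemma 1, $S=0$ and $F$ is anti-self-dual. Since $\der F=0$, the first claim of Lemma 1 becomes
$$\nabla'_cF_{ab}=\lambda_ag_{bc}-\lambda_bg_{ac},\qquad\lambda_a=\nabla_a\lambda+2\lambda K_a.$$
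For fixed $c$ the left side is anti-self-dual and the right side is real and decomposable, so both vanish. Then $\der|F|^2=-4|F|^2K$. Thus $K$ is closed wherever $F\neq0$, and so $F=0$.
\end{proof}

We now turn to genericity at a single point. For real-analytic metrics this is easy, by the following standard fact.

\begin{itemize}
\item[$(*)$] Let $M$ be connected, and suppose that near each point some metric in the conformal class is analytic in some chart. If $g$ is conformally Einstein on a nonempty open set, then it is locally almost Einstein.
\end{itemize}

Indeed, in a convex analytic chart, a local parallel tractor is extended by parallel transport along the rays from a point of its domain. The extension is analytic, hence parallel. So the set of points near which a nonzero parallel tractor exists is closed as well as open.

The equation $\cN=0$ does not make a smooth metric analytic. We must therefore rule out that a generic Einstein region is joined to a nongeneric, non-Einstein one. Unique continuation of Einstein metrics from a smooth boundary is known \cite{AH,Bi}. Here we need to continue a nonlinear curvature identity from a boundary that may be wild.

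Let ${\cal P}=\mathbb{Q}[z^\nu_\alpha]$, where $1\leq\nu\leq r$ and $\alpha$ runs over the multi-indices in $n$ variables. For $f\in{\cal P}$ and a smooth map $u$ into $\mathbb{R}^r$, let $f[u]$ be the result of substituting $\partial^\alpha u^\nu$ for $z^\nu_\alpha$. The total derivatives $D_i$ are defined by $(D_if)[u]=\partial_i(f[u])$. A function is {\it flat} at a point if its Taylor series there is zero.

\begin{proposition}
Let $U\subset O\subset\mathbb{R}^n$ be open sets. Assume that $\Gamma=O\cap\partial U$ is nonempty and lies in the closure of $O\setminus\overline U$. Let $u\in C^\infty(O,\mathbb{R}^r)$ satisfy
\begin{equation}
a^{ij}(u)\,\partial_i\partial_ju^\nu=b^\nu(u,\partial u)\qquad\mbox{on }U,\label{ell}
\end{equation}
where $a^{ij}$ and $b^\nu$ are polynomials with rational coefficients and $a^{ij}(u)$ is positive definite on $O$. If $p\in{\cal P}$ and $p[u]$ is flat at every point of $\Gamma$, then $p[u]$ vanishes on a nonempty open subset of $U$.
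\end{proposition}

The proof embeds $p[u]$ in a finite linear elliptic system. Finiteness comes from Hilbert's basis theorem applied to symbols, as in the Cartan--Kuranishi prolongation theorem. We then use Aronszajn's theorem \cite{Ar}: on a connected open set, a smooth vector-valued $\Phi$ with $|a^{ij}\partial_i\partial_j\Phi|\leq c(|\Phi|+|\partial\Phi|)$ vanishes identically if it vanishes on a nonempty open subset.

\begin{proof}
{\it Step 1: choice of a boundary point.} For $f\in{\cal P}$ and $0\leq k\leq\infty$, the points of $\Gamma$ at which $f[u]$ vanishes to order at least $k$ form a closed set. There are countably many such sets. By Baire's theorem, some $y\in\Gamma$ lies on the relative boundary of none of them. Then for each $f$ the order of vanishing of $f[u]$ is constant on $\Gamma$ near $y$. Call it $\ord f$. The ideal ${\cal I}=\{f:\ord f=\infty\}$ is prime and stable under the $D_i$. It contains $p$ and the polynomials ${\cal E}^\nu=a^{ij}z^\nu_{ij}-b^\nu$.

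Suppose that some $f$ has $0<\ord f<\infty$. Then a derivative $s$ of $f[u]$ has order one, so near $y$ the set $\Gamma$ lies in the smooth hypersurface $\{s=0\}$. Each side of this hypersurface lies either in $U$ or in $O\setminus\overline U$, and by hypothesis both cases occur. So $\Gamma=\{s=0\}$ near $y$. For every $f\notin{\cal I}$, the function $f[u]$ is then, near $y$, the product of $s^{\ord f}$ and a nowhere vanishing smooth function. If there is no $f$ with $0<\ord f<\infty$, then $f[u](y)\neq0$ for every $f\notin{\cal I}$.

Let ${\cal B}$ be the localisation of ${\cal P}$ at ${\cal I}$. Let $\fm$ be its maximal ideal and $\mathbb{K}={\cal B}/\fm$; a bar denotes the class in $\mathbb{K}$. In both cases, each $\phi\in{\cal B}$ defines a function $\phi[u]$ on $U$ near $y$. Put $\ord(f/f')=\ord f-\ord f'$ and $\cO=\{\phi:\ord\,\phi\geq0\}$. Thus $\cO$ consists of those $\phi$ for which $\phi[u]$ extends smoothly to a neighbourhood of $y$. It is stable under the $D_i$ and contains $\fm$. For $\phi\in\fm$ the extension is flat on $\Gamma$. The ring $\bar\cO=\cO/\fm$ is a field or a discrete valuation ring, so it is Noetherian.

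{\it Step 2: linearisation.} Let $\fm_k$ be the ideal of ${\cal B}$ generated by the elements of ${\cal I}$ of differential order at most $k$. Note that $D_i\fm_k\subset\fm_{k+1}$. For $\phi\in\fm$ put
$$\ell(\phi)=\sum\overline{\partial\phi/\partial z^\nu_\alpha}\ \der z^\nu_\alpha .$$
Then $\ell(c\phi)=\bar c\,\ell(\phi)$ for $c\in{\cal B}$. Also $\ell(D_i\phi)=D_i\ell(\phi)$, where $D_i(\bar c\,\der z^\nu_\alpha)=\overline{D_ic}\,\der z^\nu_\alpha+\bar c\,\der z^\nu_{\alpha+i}$.

List the variables as $z_1,z_2,\dots$ by nondecreasing order. Whenever $\bar z_j$ is algebraic over $\mathbb{Q}(\bar z_1,\dots,\bar z_{j-1})$, clear the denominators in its minimal polynomial and lift it, with the same degree in $z_j$, to $f_j\in{\cal I}\cap\mathbb{Q}[z_1,\dots,z_j]$. Neither the leading coefficient of $f_j$ nor $\partial f_j/\partial z_j$ lies in ${\cal I}$. Division with remainder and induction on $j$ show that ${\cal I}\cap\mathbb{Q}[z_1,\dots,z_j]$ lies in the ideal of ${\cal B}$ generated by the $f_i$ with $i\leq j$. So $\fm_k$ is generated by the finitely many $f_j$ of order at most $k$. The $\ell(f_j)$ are in echelon form, since the last nonzero entry of $\ell(f_j)$ is at $\der z_j$. This gives two facts.
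\begin{itemize}
\item[(A)] If $\phi\in\fm_k$ and $\ell(\phi)=0$, then $\phi\in\fm\,\fm_k$.
\item[(B)] If $\phi\in\fm$ and $\ell(\phi)$ has order at most $k$, then $\ell(\phi)\in\ell(\fm_k)$.
\end{itemize}

{\it Step 3: finite generation.} Call $\ell(\phi)$ {\it regular} if its coefficients lie in $\bar\cO$. Let ${\cal M}_k$ be the finitely generated $\bar\cO$-module of regular elements of $\ell(\fm)$ of order at most $k$. By (B) it lies in $\ell(\fm_k)$. It spans $\ell(\fm_k)$ over $\mathbb{K}$, because the $\ell(f_j)$ are regular. We claim the following.
\begin{itemize}
\item[(C)] Let $\psi_1,\dots,\psi_t\in\fm_k$ be such that the $\ell(\psi_j)$ generate ${\cal M}_k$. Then the $\psi_j$ generate $\fm_k$ over ${\cal B}$, and every $\psi\in\fm_k$ with regular $\ell(\psi)$ is a combination of them with coefficients in $\cO$.
\end{itemize}
The first part follows from (A) and Nakayama's lemma. For the second, choose $c_j\in\cO$ with $\ell(\psi)=\sum\bar c_j\ell(\psi_j)$. By (A), $\psi-\sum c_j\psi_j$ lies in $\fm\,\fm_k=\sum\fm\psi_j$, and $\fm\subset\cO$.

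Since $D_i{\cal M}_k\subset{\cal M}_{k+1}$, the top order parts of the ${\cal M}_k$ form a graded submodule of $\bar\cO[\xi_1,\dots,\xi_n]^r$. It is finitely generated. So for all large $k$ the module ${\cal M}_{k+1}$ is generated by ${\cal M}_k$ and the $D_i{\cal M}_k$. Fix such a $k\geq1$ with $p\in\fm_k$. Choose $\phi_1,\dots,\phi_q\in\fm_k$ whose linearisations generate ${\cal M}_k$. Then (C) applies at order $k+1$ to the $\phi_l$ and $D_i\phi_l$.

{\it Step 4: the closed system.} Put $L=a^{ij}D_iD_j$. If $f\in{\cal I}$ has order at most $k$, then
$$Lf-\sum_{\nu,\,|\alpha|=k}\frac{\partial f}{\partial z^\nu_\alpha}\,D^\alpha{\cal E}^\nu$$
lies in ${\cal I}$ and has order at most $k+1$, because the terms of order $k+2$ cancel. Let $\phi$ be one of the $\phi_l$. Write $\phi=\sum c_jf_j$ with $c_j\in{\cal B}$ and $f_j$ of order at most $k$, and put $e^\alpha_\nu=\sum_jc_j\,\partial f_j/\partial z^\nu_\alpha$. By the Leibniz rule,
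$$\psi=L\phi-\sum_{\nu,\,|\alpha|=k}e^\alpha_\nu\,D^\alpha{\cal E}^\nu\ \in\ \fm_{k+1}.$$
The $\bar e^\alpha_\nu$ are coefficients of $\ell(\phi)$, so they lie in $\bar\cO$. Hence $\ell(\psi)$ is regular. By (C), $\psi$ is a combination of the $\phi_l$ and $D_i\phi_l$ with coefficients in $\cO$.

Now substitute $u$, and recall that ${\cal E}^\nu[u]=0$ on $U$. On a small ball about $y$, the smooth function $\Phi=(\phi_1[u],\dots,\phi_q[u])$ satisfies
$$|a^{ij}(u)\,\partial_i\partial_j\Phi|\leq c\,(|\Phi|+|\partial\Phi|)\qquad\mbox{at the points of }U.$$
It is flat on $\Gamma$. So the function equal to $\Phi$ on $U$ and to zero elsewhere is smooth, and it satisfies the inequality on the whole ball. It vanishes on the nonempty open part of the ball outside $\overline U$, hence everywhere. Since the $\phi_l$ generate $\fm_k$, we get $p[u]=0$ on $U$ near $y$.
\end{proof}

We apply this to two curvature tensors.

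\begin{lemma}
Let $(M,g)$ be a connected Riemannian manifold, and consider either of the following cases.
\begin{itemize}
\item[{\rm (a)}] $G$ is the set where $C$ is strongly generic, and $T=S+F$ is defined by (\ref{H}) from a smooth 1-form $K$ on $M$.
\item[{\rm (b)}] $n=4$, $G$ is the set where (\ref{pont}) holds, and $T=B$.
\end{itemize}
If $G\neq\emptyset$ and $T=0$ on $G$, then $T=0$ on $M$, and the analyticity hypothesis of $(*)$ holds.
\end{lemma}

\begin{proof}
Near any point, rescale $g$ to have zero scalar curvature, by means of a local positive solution of the conformal Laplace equation. Change $K$ accordingly, and choose harmonic coordinates. This does not affect $G$ or the zero set of $T$. On the interior of $\{T=0\}$ we then have
$$g^{kl}\partial_k\partial_lg_{ij}=-2(n-2)P_{ij}+Q_{ij}(g,g^{-1},\partial g),$$
$$\nabla^c\nabla_cP_{ab}=B_{ab}+Q'_{ab}(\Omega,P),$$
where $Q$ is a polynomial and $Q'$ is a sum of contractions of $\Omega\otimes P$. The first equation is the formula for the Ricci tensor in harmonic coordinates \cite{DK}. The second follows from the definition of $B$ and $\nabla^aP_{ab}=0$.

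In case (b), $B=0$. In case (a), $K=\der\log\sigma$ locally, with $\sigma^{-2}g$ Einstein. So $B$ is given by (\ref{B}), the function $\lambda\sigma^2$ is constant, and
$$\nabla_aK_b=-P_{ab}-K_aK_b+(\lambda+\tfrac12K^cK_c)g_{ab},\qquad\nabla_a\lambda=-2\lambda K_a.$$
Let $u=(g_{ij},g^{ij},\partial_kg_{ij},P_{ij})$, with $K_i$ and $\lambda$ added in case (a). This map is smooth on the whole chart, and $\Omega$ and $C$ are polynomials in $u$ and $\partial u$. The equations above and their first derivatives give a system of the form (\ref{ell}), with $a^{ij}=g^{ij}$. In particular, $u$ is analytic on the interior of $\{T=0\}$ \cite{Mo}.

In the chart, $G=\{p[u]\neq0\}$ for some $p\in{\cal P}$. In case (b), $p$ is the sum of the squares of the two traces in (\ref{pont}). In case (a), it is $\det\Cop$ times the sum of the squares of the maximal minors of the linear map $S\mapsto([\Cop,\hat S],\tr\,S)$ on symmetric tensors.

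Let $U$ be a component of the interior of $\{T=0\}$ that meets $G$. By analyticity, the interior of $U\setminus G$ is closed in $U$. So it is empty, and $G$ is dense in $U$. Suppose that $\partial U\neq\emptyset$. Every point of $\partial U$ is a limit of points of the open set $\{T\neq0\}$. This set is disjoint from $\overline U$ and from $G$, so $p[u]$ vanishes on it. Hence, in a chart about a point of $\partial U$, all the hypotheses of Proposition 2 hold. It follows that $G$ misses a nonempty open subset of $U$, a contradiction. Thus $U=M$.
\end{proof}

\begin{theorem}
Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\geq4$ whose Weyl tensor is strongly generic at one point.
\begin{itemize}
\item[{\rm (a)}] If $C$ is weakly generic on $M$, then $g$ is locally conformally Einstein if and only if $\cN=0$.
\item[{\rm (b)}] If $(M,g)$ is a conformal C-space, then $g$ is locally conformally Einstein.
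\end{itemize}
\end{theorem}

\begin{proof}
Necessity in (a) is Lemma 2. For sufficiency, let $K$ minimise the norm of the left side of (\ref{C}) at each point. By weak genericity, $K$ is unique and smooth on $M$. By Lemma 2 it solves (\ref{C}) on the strongly generic set $G$. In (b), take the given $K$. In both cases Lemma 1 gives $S=F=0$ on $G$, and Lemma 4(a) extends this to $M$.
\end{proof}

In four dimensions the Weyl tensor may be allowed to vanish, and we can return to the conditions of \cite{KNN} and \cite{BM}. The Baston--Mason condition $[R^+,R^-]=0$ is equivalent \cite{BM} to the vanishing of
$$E_{ABCA'B'C'}=\Psi_{ABCD}\nabla^{DD'}\tilde\Psi_{A'B'C'D'}-\tilde\Psi_{A'B'C'D'}\nabla^{DD'}\Psi_{ABCD}.$$

\begin{theorem}
Let $(M,g)$ be a connected oriented smooth Riemannian four-manifold on which (\ref{pont}) holds at one point. This is automatic if $M$ is closed with nonzero signature. Then:
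\begin{itemize}
\item[{\rm (a)}] $N=0$ if and only if $g$ is locally almost Einstein. In that case $D*R=0$, and $g$ is locally conformally Einstein wherever $C\neq0$.
\item[{\rm (b)}] $[R^+,R^-]=0$ if and only if $g$ is half conformally flat or locally almost Einstein.
\end{itemize}
\end{theorem}

\begin{proof}
The signature is a nonzero multiple of $\int\tr(*\Cop\Cop)$, which proves the remark on closed manifolds. If $g$ is locally almost Einstein, then (\ref{C}) is solvable on a dense set, so $N=0$ and $E=0$. Also $E=0$ if $g$ is half conformally flat. For the converses, let $G$ be the set where (\ref{pont}) holds.

(a) On $G$ we have $|C|^2\neq0$, so $N=0$ gives (\ref{C}). By Lemma 2 and Theorem 3, $g$ is locally conformally Einstein on $G$, and so $B=0$ there. Lemma 4(b) gives $B=0$ on $M$, and $(*)$ shows that $g$ is locally almost Einstein. Finally, $C$ is weakly generic wherever it is nonzero.

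(b) Let $G_0\subset G$ be the open set where both $\Cop^+$ and $\Cop^-$ are nonzero. There the maps $\kappa^D\mapsto\Psi_{ABCD}\kappa^D$ and $\kappa^{D'}\mapsto\tilde\Psi_{A'B'C'D'}\kappa^{D'}$ are injective, since a kernel would make the corresponding symmetric operator nilpotent. If $E=0$, the common value of its two terms lies in the tensor product of the images of these maps. So it equals $\Psi_{ABCD}\tilde\Psi_{A'B'C'D'}K^{DD'}$ for some $K$, and injectivity gives (\ref{spin}). This $K$ is real by uniqueness. By Lemma 2 and Theorem 3, $g$ is locally conformally Einstein on $G_0$, so $B=0$ there.

On the interior of $G\setminus G_0$ the metric is locally half conformally flat, so again $B=0$. By continuity $B=0$ on $G$, and Lemma 4(b) applies. If $g$ is not half conformally flat, then by analyticity each of $\Cop^\pm$ is nonzero on a dense open set. So $G_0\neq\emptyset$, and $(*)$ completes the proof.
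\end{proof}

{\bf Remarks}
\begin{itemize}
\item Theorem 5(a) removes from Theorem 1 both condition (i) and the assumption that $|C|^2\neq0$ on $M$, at the price of one inequality at one point. Theorem 5(b) lowers the degree from three to two, with the half conformally flat metrics as the only further solutions.
\item The assumption at one point cannot be omitted. A non-Einstein product of round spheres $S^2\times S^{n-2}$ has $A=0$ and invertible $\Cop$, so $\cN=0$. The only solution of (\ref{C}) is $K=0$, so the product is not conformally Einstein. For metrics of this kind a further condition such as (i) is really needed.
\item By Theorem 2 and $(*)$, a connected real-analytic metric of any signature that is strongly generic at one point is locally almost Einstein if and only if $\cN=0$. For smooth metrics we have proved one-point statements only in Riemannian signature. We do not know whether, for $n\geq5$, weak genericity can be dropped from Theorem 4(a), with ``almost Einstein'' in the conclusion.
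\end{itemize}

\end{document}
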